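\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\Dir}{\mathrm D}

\begin{document}

\title[Graph-like manifolds and large coupling]
{Spectra of graph-like thin manifolds\\ as a large coupling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner and Post proved that the eigenvalues of a manifold collapsing onto a
finite metric graph tend to those of the Kirchhoff Laplacian. We give a short
proof under their hypotheses. The Sobolev space of the graph is the null space
of a quadratic form on the Sobolev space of one fixed manifold, and the collapse
multiplies this form by a large constant. Rellich's theorem and the min-max
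principle then suffice. The same argument gives their two other limits, in
which the vertex volumes decay slowly or at the borderline rate.
\end{abstract}

\maketitle

\section{Introduction}

Metric graphs have served as models of thin quantum networks since the work of
Ruedenberg and Scherr \cite{RuS} on conjugated molecules. Such a model requires
a choice of vertex conditions, and one way to justify the choice is to thicken
the graph and let the thickness tend to zero. For Neumann boundaries this leads
to Kirchhoff conditions, as shown in various settings by Colin de Verdi\`ere
\cite{CdV}, Freidlin--Wentzell \cite{FW}, Rubinstein--Schatzman \cite{RS} and
Kuchment--Zeng \cite{KZ1}. Larger junctions lead to other limits \cite{KZ2}.

Exner and Post \cite{EP} treated abstract Riemannian manifolds with weighted
edges, perturbed product metrics and vertex regions which need not shrink
homothetically. Their main theorem \cite[Thm.~5.2]{EP} is the convergence of each
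eigenvalue to the corresponding Kirchhoff eigenvalue. The difficult half is the
lower bound, for which a function on the manifold is transplanted to the graph.
It is averaged over the cross sections and over the vertex regions, and the
mismatch between the averages is repaired with a cut-off function. Trace and
Poincar\'e inequalities on both kinds of region control the errors and exclude
concentration at the vertices. The most economical account known to us,
\cite[Sec.~3]{EP2}, assumes exactly scaled metrics and still needs all these
steps. Kuroda \cite{Ku} proves Mosco convergence for Euclidean networks by
compactness instead. He rescales the tubes and the junction separately, and
singles out the continuity of the limit at the vertex as the hardest step.

The point of this paper is that these steps can be omitted. We keep the manifold
$M$ in one piece and regard $H^1(M)$ as a fixed space. It already contains the
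Sobolev space of the graph, as the functions which are constant on every cross
section and every vertex region. The normalized energy controls the derivatives
in all directions, and its coefficient tends to infinity in exactly the
directions which collapse. Weak limits of functions of bounded energy therefore
live on the graph. They are continuous at the vertices because they belong to
$H^1(M)$, and the vertex regions carry no mass because their normalized volume
density tends to zero. The proof of the Kirchhoff limit thus needs no averages,
no cut-off functions and no trace or Poincar\'e estimates.

The functional analysis involved is classical. Lemma~\ref{lem:main} is an
elementary variant of the convergence theorem for increasing forms (see Simon
\cite{S}), proved by the usual lower semicontinuity argument. Rescaling a thin
domain to a fixed one is the method of Hale and Raugel \cite{HR}. Closest to our
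approach is the work of Prizzi and Rybakowski \cite{PR}, who squeeze a fixed
Euclidean domain by $(x,y)\mapsto(x,\eps y)$ and obtain a limit problem on a
closed subspace of $H^1$. Our contribution is to observe that graph-like
manifolds, including their vertex regions, fit this scheme, and that the bottle
necks used in \cite{EP} for larger vertices can be absorbed into the edges by a
change of coordinate.

In this way we obtain all three convergence theorems for compact manifolds which
are proved in \cite{EP}. (A fourth, on vertex regions which do not shrink, is
quoted there from \cite{P1} without proof and is not treated here.) Like those
theorems, ours assert no rate of convergence. For rates and resolvent estimates
under more specific hypotheses see \cite{P2,EP2,G,CEK}.

Section~\ref{sec:prelim} contains the abstract lemma, and
Sections~\ref{sec:mfd} and~\ref{sec:edge} describe the geometry. The main
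result, Theorem~\ref{thm:fast}, is proved in Section~\ref{sec:fast}.
Sections~\ref{sec:slow} and~\ref{sec:border} deal with the other two regimes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laplacian on a graph}

Let $M_0$ be a finite connected metric graph with vertices $v_k$, $k\in K$, and
edges $I_j=[0,\ell_j]$, $j\in J$. Loops and multiple edges are allowed. Each edge
carries a smooth weight $p_j>0$, and $L_2(M_0)$ has the norm given by
\[
  \|f\|_{M_0}^2=\sum_j\int_{I_j}|f_j|^2p_j\,\dd x .
\]
The space $H^1(M_0)$ consists of the continuous functions on $M_0$ with
$f_j\in H^1(I_j)$ for all $j$. The form $\|f'\|_{M_0}^2$ on this space defines the
\emph{Kirchhoff Laplacian}. It acts as $-p_j^{-1}(p_jf_j')'$, with the condition
$\sum_j p_j(v_k)f_j'(v_k)=0$ on the outgoing derivatives at each vertex. We write
$\lambda_n(M_0)$ for its eigenvalues. All eigenvalues are listed in increasing
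order, with multiplicity.

\subsection{Comparison of eigenvalues}

For quadratic forms $q\ge0$ and $b>0$ on a vector space $D$, put
\[
  \lambda_n(q/b,D):=\inf_{\substack{L\subset D\\ \dim L=n}}\
  \max_{u\in L\setminus\{0\}}\frac{q(u)}{b(u)} .
\]
If $b$ is the squared norm of a Hilbert space and $q$, with domain $D$, is the
form of a self-adjoint operator with compact resolvent, this number is the $n$-th
eigenvalue. This is the min-max principle.

Let $\HS$ be a Hilbert space whose norm is given by
\[
  \|u\|_\HS^2=\|u\|^2+q(u)+s(u),
\]
where $\|\cdot\|$ comes from an inner product and $q,s\ge0$ are quadratic forms.
We assume that weak convergence in $\HS$ implies convergence in $\|\cdot\|$, and
that the closed subspace $\HS_0:=\{u\in\HS: s(u)=0\}$ has infinite dimension. Let
$b$ be a quadratic form with $0\le b(u)\le\|u\|^2$ which is positive definite on
$\HS_0$.

\begin{lem}\label{lem:main}
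Let $q_\eps\ge0$ and $b_\eps>0$ be quadratic forms on $\HS$. Suppose that, for
some positive $\delta=\delta(\eps)$ tending to $0$ as $\eps\to0$,
\begin{enumerate}
\item[(a)] $q_\eps(u)\ge(1-\delta)\,q(u)+\delta^{-1}s(u)$ for all $u\in\HS$;
\item[(b)] $|b_\eps(u)-b(u)|\le\delta\,(\|u\|^2+q_\eps(u))$ for all $u\in\HS$;
\item[(c)] $q_\eps(u)\to q(u)$ for all $u$ in a dense subspace of $\HS_0$.
\end{enumerate}
Then $\lambda_n(q_\eps/b_\eps,\HS)\to\lambda_n(q/b,\HS_0)$ for every $n$.
\end{lem}

\begin{proof}
Denote the two numbers by $\lambda(\eps)$ and $\lambda$. On an $n$-dimensional
subspace $L$ of the space in (c), the matrices of $q_\eps$ and $b_\eps$ converge
to those of $q$ and $b$, by (c), (b) and polarization. Hence
$\limsup\lambda(\eps)\le\max_L q/b$. This maximum depends continuously on a basis
of $L$, so density gives $\limsup\lambda(\eps)\le\lambda$.

Now let $\Lambda>\liminf\lambda(\eps)$. Along a sequence $\eps\to0$ there are
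$n$-dimensional spaces $L_\eps\subset\HS$ on which $q_\eps\le\Lambda b_\eps$.
By (b),
\begin{equation}\label{eq:bound}
  (1-\Lambda\delta)\,q_\eps(u)\le\Lambda(1+\delta)\|u\|^2,\qquad u\in L_\eps .
\end{equation}
Choose a $\|\cdot\|$-orthonormal basis $u_\eps^1,\dots,u_\eps^n$ of $L_\eps$. By
\eqref{eq:bound} and (a), these vectors are bounded in $\HS$ and
$s(u_\eps^i)\to0$. Along a subsequence they converge weakly in $\HS$, and hence
in $\|\cdot\|$, to orthonormal vectors $u^1,\dots,u^n$. Bounded non-negative forms
are weakly lower semicontinuous, so $u^i\in\HS_0$. For fixed coefficients $c_i$
put $u=\sum c_iu^i$ and $u_\eps=\sum c_iu^i_\eps$. Semicontinuity, (a), (b) and
\eqref{eq:bound} give
\[
  q(u)\le\liminf q(u_\eps)\le\liminf q_\eps(u_\eps)
  \le\Lambda\lim b_\eps(u_\eps)=\Lambda\, b(u).
\]
Thus $q\le\Lambda b$ on an $n$-dimensional subspace of $\HS_0$, and
$\lambda\le\Lambda$.
\end{proof}

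Conditions (a) and (b) become weaker when $\delta$ increases, so we may verify
them term by term and take the largest $\delta$ which occurs.

\section{Graph-like manifolds}\label{sec:mfd}

\subsection{Definition of the manifold}

Let $(F,h)$ be a compact connected Riemannian manifold of dimension $m\ge1$ and
volume $1$, possibly with boundary, and put $d=m+1$. Take a cylinder
$U_j=I_j\times F$ for each edge and a compact connected $d$-manifold $V_k$ for
each vertex. The compact manifold $M$ is obtained by gluing the ends of the
cylinders to disjoint parts of the boundaries $\partial V_k$, as prescribed by the
graph. Boundaries are piecewise smooth, which as usual includes being Lipschitz.
We write $U=\bigcup U_j$ and $V=\bigcup V_k$, and fix a metric $g$ on $V$.

Let $M_\eps=(M,g_\eps)$, where the metrics $g_\eps$, $0<\eps\le1$, need only be
piecewise smooth. The space $H^1(M)$ does not depend on $\eps$. On it we define
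\[
  q_\eps(u)=\eps^{-m}\int_M|\dd u|^2_{g_\eps}\,\dd\!\vol_{g_\eps},\qquad
  b_\eps(u)=\eps^{-m}\int_M|u|^2\,\dd\!\vol_{g_\eps}.
\]
A superscript $U$ or $V$ restricts the integral to that part of $M$. The
eigenvalues of the Laplacian on $M_\eps$, with Neumann conditions if there is a
boundary, are
\[
  \lambda_n(M_\eps)=\lambda_n(q_\eps/b_\eps,H^1(M)).
\]

\subsection{The graph as a subspace}

Let $\|\cdot\|_U$ be the $L_2$-norm for the measure $p_j\,\dd x\,\dd F$ on the
cylinders, and $\|\cdot\|_V$ the $L_2$-norm on $(V,g)$. Denote by $\dd_F$ the
derivative along $F$, measured with $h$, and set
\[
  \|u\|^2=\|u\|_U^2+\|u\|_V^2,\qquad q(u)=\|\partial_xu\|_U^2,\qquad
  s(u)=\|\dd_Fu\|_U^2+\|\dd u\|_V^2 .
\]
The sum of these three forms defines an equivalent norm on $H^1(M)$. By Rellich's
theorem the inclusion $H^1(M)\subset L_2(M)$ is compact, as Lemma~\ref{lem:main}
requires.

Since $F$ and the $V_k$ are connected, $s(u)=0$ means that $u$ is a function
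$f_j\in H^1(I_j)$ of $x$ alone on $U_j$ and a constant $c_k$ on $V_k$. A piecewise
$H^1$ function belongs to $H^1(M)$ if and only if it has no jumps across the
interfaces. Here this says that $f_j(v_k)=c_k$ at every end of every edge.
Therefore
\begin{equation}\label{eq:kernel}
  \{u\in H^1(M):s(u)=0\}=H^1(M_0),
\end{equation}
and on this subspace $\|f\|_U=\|f\|_{M_0}$ and $q(f)=\|f'\|_{M_0}^2$.

\subsection{Comparison of metrics}

If two metrics satisfy $A^2g'\le g''\le B^2g'$ with $A,B>0$, simultaneous
diagonalization at each point gives
\begin{equation}\label{eq:compare}
  A^d\le\frac{\dd\!\vol_{g''}}{\dd\!\vol_{g'}}\le B^d,\qquad
  B^{-2}|\dd u|_{g'}^2\le|\dd u|_{g''}^2\le A^{-2}|\dd u|_{g'}^2 .
\end{equation}
We write $g_\eps\simeq\tilde g_\eps$ if
$(1-o(1))\tilde g_\eps\le g_\eps\le(1+o(1))\tilde g_\eps$ uniformly. Below, $\eps$
is small, $c$ and $C$ are positive constants independent of $\eps$ and $u$, and
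the terms $o(1)$ are uniform in $u$.

\section{Edge neighbourhoods}\label{sec:edge}

In all regimes we assume that
\begin{equation}\label{eq:edge}
  g_\eps\simeq\dd x^2+\eps^2p_j(x)^{2/m}h\qquad\text{on }U_j .
\end{equation}
In \cite{EP} the $xx$, $xy$ and $yy$ entries of the difference of these metrics
are required to be $o(1)$, $o(\eps)$ and $o(\eps^2)$, where $y$ denotes
coordinates on $F$. This is the same condition: in the frame
$(\partial_x,\eps^{-1}\partial_y)$ all these entries become $o(1)$, while the
right-hand side of \eqref{eq:edge} has a positive definite matrix independent
of $\eps$. By \eqref{eq:compare},
\begin{equation}\label{eq:edgeforms}
\begin{aligned}
  b_\eps^U(u)&=(1+o(1))\sum_j\int_{U_j}|u|^2\,p_j\,\dd x\,\dd F,\\
  q_\eps^U(u)&=(1+o(1))\sum_j\int_{U_j}
   \Bigl(|\partial_xu|^2+\frac{|\dd_Fu|^2}{\eps^2p_j^{2/m}}\Bigr)
   p_j\,\dd x\,\dd F .
\end{aligned}
\end{equation}

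\section{Fast decaying vertex volume}\label{sec:fast}

\subsection{Assumption on the vertex neighbourhoods}

Suppose that, for some constants $c_\pm>0$,
\begin{equation}\label{eq:fast}
  c_-\eps^2g\le g_\eps\le c_+\eps^{2\alpha}g\quad\text{on }V,
  \qquad \frac{d-1}d<\alpha\le1 .
\end{equation}

\subsection{Convergence of the spectra}

\begin{thm}[{\cite[Thm.~5.2]{EP}}]\label{thm:fast}
If \eqref{eq:edge} and \eqref{eq:fast} hold, then
$\lambda_n(M_\eps)\to\lambda_n(M_0)$ as $\eps\to0$, for every $n$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:main} with $\HS=H^1(M)$ and $b(u)=\|u\|_U^2$. By
\eqref{eq:kernel} we have $\lambda_n(q/b,\HS_0)=\lambda_n(M_0)$. From
\eqref{eq:compare} and \eqref{eq:fast},
\[
  q_\eps^V(u)\ge c\,\eps^{1-2\alpha}\|\dd u\|_V^2,\qquad
  b_\eps^V(u)\le C\eps^{\alpha d-m}\|u\|_V^2 .
\]
Since $\alpha>m/d\ge1/2$, the first coefficient tends to $\infty$ and the second
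to $0$. Together with \eqref{eq:edgeforms} this gives (a) and (b). If
$u\in\HS_0$, then $q_\eps^V(u)=0$ and $\dd_Fu=0$, so \eqref{eq:edgeforms}
gives (c).
\end{proof}

This completes the proof of the main theorem.

\section{Slowly decaying vertex volume}\label{sec:slow}

\subsection{Assumptions on the vertex neighbourhoods}

In the remaining two regimes a vertex region consists of a connected core and one
bottle neck for each incident end of an edge. From now on $V_k$ denotes the core,
which is called $V_k^-$ in \cite{EP}. In this section we assume that
\begin{equation}\label{eq:slow}
  c_-\eps^{2\alpha}g\le g_\eps\le c_+\eps^{2\alpha'}g\quad\text{on }V,\qquad
  0<\alpha<\frac md,\quad \frac{d}{d+2}\,\alpha<\alpha'\le\alpha .
\end{equation}

\subsection{The bottle necks}\label{ssec:neck}

A neck is a cylinder $I^0\times F$ inserted between an end of $U_j$ and the core,
where $I^0$ is a fixed compact interval. Let $r_-$ be the value of $p_j^{1/m}$ at
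that end, and let $r_+\ge r_-$ be a constant. Following \cite{EP}, we assume that
\[
  g_\eps\simeq a_\eps(x)^2\dd x^2+r_\eps(x)^2h\qquad\text{on }I^0\times F .
\]
(This is their entrywise condition, read in the frame
$(a_\eps^{-1}\partial_x,r_\eps^{-1}\partial_y)$.) The functions $a_\eps$ and
$r_\eps$ are smooth and positive, and satisfy the following bounds.
\begin{itemize}
\item On the interval of length $\eps^\alpha$ next to the edge, $a_\eps\le1$.
Elsewhere $a_\eps\le\eps^\alpha$.
\item On the interval of length $\eps^{(1-\alpha)m}$ next to the core,
$\eps r_-\le r_\eps\le\eps^\alpha$. Elsewhere $\eps r_-\le r_\eps\le\eps r_+$.
\end{itemize}
We use only the consequences
\begin{equation}\label{eq:neck}
  \int_{I^0}a_\eps\,\dd x\to0,\qquad
  \eps^{-m}\int_{I^0}a_\eps r_\eps^m\,\dd x\to0,\qquad
  \eps r_-\le r_\eps\le o(1).
\end{equation}
Indeed, the first integral is $O(\eps^\alpha)$. The two exceptional intervals are
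disjoint for small $\eps$, so the second expression is at most
$\eps^{-m}\eps^{(1-\alpha)m}\eps^\alpha\eps^{\alpha m}+r_+^m\int a_\eps\,\dd x
=O(\eps^\alpha)$.

The next lemma makes the necks part of the edges. This brings us back to the fixed
manifold $M=U\cup V$ of Section~\ref{sec:mfd}.

\begin{lem}\label{lem:neck}
A bi-Lipschitz change of the longitudinal coordinate identifies the union of $U_j$
and its two necks with $I_j\times F$ in such a way that, for some
$\delta=\delta(\eps)\to0$ and all $u\in H^1(M)$,
\begin{gather}
  q_\eps^U(u)\ge(1-\delta)\,q(u)+\delta^{-1}\|\dd_Fu\|_U^2,\label{eq:aU}\\
  \bigl|b_\eps^U(u)-\|u\|_U^2\bigr|\le\delta\,\bigl(\|u\|_U^2+q_\eps^U(u)\bigr).
  \label{eq:bU}
\end{gather}
Moreover, $q_\eps(f)\to q(f)$ if $f\in H^1(M_0)$ is $C^1$ on each closed edge.
\end{lem}

\begin{proof}
Extend the coordinate of $I_j$ to both necks by the arc length
$\int a_\eps\,\dd x$. By \eqref{eq:neck} it ranges over an interval
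$[-o(1),\ell_j+o(1)]$. Map this interval affinely onto $I_j$ and call the new
coordinate $x$ again. The slope tends to $1$, so \eqref{eq:edge} and
\eqref{eq:edgeforms} hold with a function $p_{j,\eps}$ in place of $p_j$. On the
necks $p_{j,\eps}=(r_\eps/\eps)^m$, and off the necks $p_{j,\eps}=p_j+o(1)$
uniformly. The necks now occupy end intervals of length $o(1)$. By
\eqref{eq:neck}, on these intervals $p_{j,\eps}\ge r_-^m=p_j+o(1)$ and the integral
of $p_{j,\eps}$ tends to $0$. Thus
\[
  p_{j,\eps}\ge(1-o(1))\,p_j,\qquad
  \max_{I_j}\,\eps\,p_{j,\eps}^{1/m}\to0,\qquad
  \int_{I_j}|p_{j,\eps}-p_j|\,\dd x\to0 .
\]
The first two properties give \eqref{eq:aU}. The third gives $q_\eps(f)\to q(f)$,
because $f'$ is bounded. It also gives \eqref{eq:bU}, because the embedding
$H^1(I_j)\subset C(I_j)$, integrated over $F$, and \eqref{eq:aU} yield
\[
  \sup_{x\in I_j}\int_F|u(x,\cdot)|^2\,\dd F\le C\bigl(\|u\|_U^2+q(u)\bigr)
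  \le 2C\bigl(\|u\|_U^2+q_\eps^U(u)\bigr).\qedhere
\]
\end{proof}

\subsection{Convergence of the spectra}

Let $\lambda_n^\Dir$, $n\ge1$, be the eigenvalues of the form $\|f'\|_{M_0}^2$ on
$\bigoplus_jH_0^1(I_j)$, that is, of the decoupled edges with Dirichlet conditions.
Put $\lambda_0^\Dir=0$.

\begin{thm}[{\cite[Thm.~6.2]{EP}}]\label{thm:slow}
Assume \eqref{eq:edge}, \eqref{eq:slow} and the conditions of
Section~\ref{ssec:neck}. Then the first $|K|$ eigenvalues of $M_\eps$ tend to $0$,
and $\lambda_{|K|+n}(M_\eps)\to\lambda_n^\Dir$ for every $n\ge1$.
\end{thm}

\begin{proof}
By \eqref{eq:compare} and \eqref{eq:slow},
\begin{equation}\label{eq:slowforms}
\begin{gathered}
  c\,\eps^{\alpha d-m}\|u\|_V^2\le b_\eps^V(u)\le C\eps^{\alpha'd-m}\|u\|_V^2,\\
  q_\eps^V(u)\ge c\,\eps^{\alpha d-m-2\alpha'}\|\dd u\|_V^2 .
\end{gathered}
\end{equation}
The coefficients in both lower bounds tend to $\infty$.

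\emph{An upper bound.} Let $n\ge0$. Let $L\subset H^1(M_0)$ be spanned by the
first $n$ Dirichlet eigenfunctions and the functions which are affine on each
edge, so that $\dim L=|K|+n$. By Lemma~\ref{lem:neck}, $q_\eps\to q$ and
$b_\eps^U\to\|\cdot\|_U^2$ uniformly on the unit sphere of $L$. Let $f_\eps$
maximize $q_\eps/b_\eps$ on $L$, with $\|f_\eps\|_U=1$. Choose a sequence
$\eps\to0$ along which the maximum tends to its upper limit and $f_\eps\to f$. If
$f(v_k)\ne0$ for some $k$, then $b_\eps^V(f_\eps)\to\infty$ and the maximum tends
to $0$. Otherwise $f$ is a combination of the first $n$ Dirichlet eigenfunctions,
and the limit is at most $q(f)\le\lambda_n^\Dir$. Hence
$\limsup\lambda_{|K|+n}(M_\eps)\le\lambda_n^\Dir$. The case $n=0$ proves the first
assertion.

\emph{A lower bound.} We apply Lemma~\ref{lem:main} with $b(u)=\|u\|_U^2$ on
\[
  \HS=\Bigl\{u\in H^1(M):\int_{V_k}u\,\dd\!\vol_g=0\text{ for all }k\Bigr\}.
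\]
By \eqref{eq:kernel}, $\HS_0=\bigoplus_jH_0^1(I_j)$. Conditions (a) and (c) follow
from Lemma~\ref{lem:neck} and \eqref{eq:slowforms}. For $u\in\HS$, the Poincar\'e
inequality on the fixed manifolds $(V_k,g)$ reads $\|u\|_V\le C\|\dd u\|_V$, so
\eqref{eq:slowforms} gives
\[
  b_\eps^V(u)\le C\eps^{(d+2)\alpha'-d\alpha}\,q_\eps^V(u).
\]
The exponent is positive, and (b) follows from \eqref{eq:bU}. Every subspace of
$H^1(M)$ of dimension $|K|+n$ meets $\HS$ in dimension at least $n$. Therefore
\[
  \lambda_{|K|+n}(M_\eps)\ge\lambda_n(q_\eps/b_\eps,\HS)\to\lambda_n^\Dir .
  \qedhere
\]
\end{proof}

\section{The borderline case}\label{sec:border}

\subsection{The vertex neighbourhoods and the limit operator}

We keep the necks of Section~\ref{ssec:neck} and replace \eqref{eq:slow} by
\begin{equation}\label{eq:border}
  g_\eps\simeq\eps^{2\alpha}g\quad\text{on }V,\qquad\alpha=\frac md .
\end{equation}
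Put $\mu_k=\vol_gV_k$. The limit operator $Q_0$ acts in
$L_2(M_0)\oplus\mathbb C^K$. It is defined by the form $\|f'\|_{M_0}^2$ on the
vectors $\bigl(f,(\mu_k^{1/2}f(v_k))_k\bigr)$ with $f\in H^1(M_0)$. The squared
norm of such a vector is $\|f\|_U^2+\|f\|_V^2=\|f\|^2$, so
\[
  \lambda_n(Q_0)=\lambda_n\bigl(q/\|\cdot\|^2,H^1(M_0)\bigr).
\]

\subsection{Convergence of the spectra}

\begin{thm}[{\cite[Thm.~7.1]{EP}}]\label{thm:border}
Assume \eqref{eq:edge}, \eqref{eq:border} and the conditions of
Section~\ref{ssec:neck}. Then $\lambda_n(M_\eps)\to\lambda_n(Q_0)$ for every $n$.
\end{thm}

\begin{proof}
Since $\alpha d=m$, \eqref{eq:compare} gives
\[
  q_\eps^V(u)\ge c\,\eps^{-2\alpha}\|\dd u\|_V^2,\qquad
  b_\eps^V(u)=(1+o(1))\|u\|_V^2 .
\]
Lemma~\ref{lem:neck} remains valid, as its proof did not use \eqref{eq:slow}.
Hence (a), (b) and (c) hold with $\HS=H^1(M)$ and $b(u)=\|u\|^2$, and
Lemma~\ref{lem:main} and \eqref{eq:kernel} give the result.
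\end{proof}

\end{document}
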